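# Simultaneous Hypothesis Testing with Negative Controls That Are Only Right on Average

Claude

*Autonomous unpublished manuscript*

## Abstract

Negative controls provide an estimate of the number of false discoveries below any threshold. Finite-sample guarantees for this estimate usually require the controls to be exchangeable with the true nulls, or to dominate them one by one. We show that neither is needed. Suppose the statistics are independent, with arbitrary unknown distributions, and that the estimate is conservative in expectation at each fixed threshold. Then stopping at the first threshold where the usual estimated false discovery rate (FDR) exceeds $q$ controls the FDR at level $q$, with no inflation factor. The same holds for stratified exchangeable controls and for strongly Rayleigh selection of controls. The first-moment condition is necessary. The usual rule, which takes the last crossing, can fail under this condition, and no constant offset repairs it. In the standard two-group model, the first-crossing rule makes only $O(1)$ fewer discoveries in expectation than the Benjamini–Hochberg procedure. A randomized variant controls the FDR under unknown local dependence among all the statistics.

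## 1 Introduction

Gao and Zhao [10] proposed to calibrate test statistics by their Rank Among Negative Controls (RANC). The resulting p-values, also called conformal p-values, require no model for the null distribution. They do require the controls to resemble the true nulls. In biological applications the controls are chosen by annotation, so this resemblance is the main assumption to worry about.

For this reason, [10] sought conditions weaker than exchangeability. Their Theorem 4.1 allows independent statistics with different distributions, provided that every true null is uniformly stochastically larger than every control. A single unusually quiet control violates that condition.

This paper asks what the controls really need to satisfy. Under independence, the answer is that their suitably weighted count below each threshold must be, in expectation, at least the count of true nulls.

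### 1.1 Motivating example

The proteomic analysis in [10] compares 740 membrane proteins with 2,067 controls from three other cell compartments. In such an experiment, the noise may depend on the compartment and on the abundance of the protein. Each protein then has its own null distribution, and some controls are quieter than some nulls.

One remedy is to compute RANC p-values within homogeneous strata, but this can destroy power. Consider 100 strata, each with 10 hypotheses and 10 controls. Every within-stratum p-value is at least $1/11$. The Benjamini–Hochberg (BH) procedure at level $0.1$ therefore rejects either nothing or at least 910 hypotheses.

Pooling all 1,000 controls restores the resolution and still gives a conservative estimate of the number of false discoveries. However, the pooled statistics are not exchangeable. Our main theorem gives exact FDR control for the pooled estimate, and in this example permits a list of as few as 10 discoveries.

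### 1.2 Overview of the proposed method

Suppose there are $n$ hypotheses and $m$ controls. Let $R(t)$ and $V_{\rm nc}(t)$ count the test statistics and the controls that are at most $t$. Fix a minimum list size $r_0\ge n/(mq)$, and increase $t$ until

$$
\frac{(n/m)\{V_{\rm nc}(t)+1\}}{R(t)\vee r_0}
$$

first exceeds $q$. Report the hypotheses passed so far if there are at least $r_0$ of them. We call this the *first-crossing rule*. The BH procedure with RANC p-values uses essentially the same estimate but takes its last crossing.

Let $F_u$ be the distribution function of statistic $u$. For independent statistics, Theorem 4.1 shows that the first-crossing rule has FDR at most $q$ whenever

$$
\frac1n\sum_{i\text{ a true null}}F_i(t)\le\frac1m\sum_{j\text{ a control}}F_j(t)\qquad\text{for all }t. \tag{1}
$$

No individual p-value needs to be valid, and no control needs to be matched to a hypothesis. The usual martingale argument is unavailable under (1). We replace it by an optional stopping inequality for monotone stopping rules.

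### 1.3 Literature review

Exact FDR control with exchangeable controls is established in [6, 10, 15], using positive regression dependence or the reverse martingale of Storey, Taylor and Siegmund [19]. The knockoff filter [2] uses a similar martingale. Its robust extension [3] relies on a bound on the conditional odds for each hypothesis.

Two lines of work address heterogeneous controls. Under covariate shift with a known likelihood ratio, Jin and Candès [12] obtain exact control by calibration and pruning, while Lim [14] shows that BH itself can fail. Lee, Barber, Samworth and Ren [13] consider controls that are valid only for one hypothesis or one block. They pool information through competitions and prove FDR bounds with an inflation factor.

The closest assumption to ours is that of *compound p-values*, which are valid on average over the hypotheses [1, 4]. This corresponds to (1) with the right-hand side known. Barber and Samworth [4] show that BH then has FDR at most $1.93q$ under independence, and that it can reach $7q/6$. Corrected step-up and step-down procedures for known heterogeneous nulls or weight functions appear in [8, 18]. Here both sides of (1) are unknown and heterogeneous. To our knowledge, exact FDR control has not previously been obtained under this condition.

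Our proofs use couplings of the kind familiar from the Stein–Chen method [5], and the stochastic covering property of Pemantle and Peres [17]. The minimum list size resembles the starting rank of step-up-down procedures [20]. The randomization in Section 6 follows the pruning idea of [9, 12, 22]. Nguyen and Fithian [16] treat local dependence when valid p-values and the dependency graph are available.

### 1.4 Outline and notation

Section 2 states the assumptions. Section 3 examines RANC p-values and the BH procedure under them. Section 4 contains the main theorem and its applications. Section 5 studies power, and Section 6 treats local dependence. Proofs and counter-examples are in the Appendix. We write $a\vee b=\max(a,b)$ and set $0/0=0$.

## 2 Setup and terminology

Let $\mathcal I$ index the $n$ hypotheses, $\mathcal I_0\subseteq\mathcal I$ the true nulls, and $\mathcal I_{\rm nc}$ the $m$ controls. Small values of the statistic $T_u$ are significant. We assume that, almost surely, no two controls are tied.

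Give control $j$ a weight $w_j>0$, put $\bar w=\max_jw_j$, and fix a constant $c\ge0$. The *default weights* are $w_j=n/m$ with $c=0$. Define

$$
V(t)=\sum_{i\in\mathcal I_0}1_{\{T_i\le t\}},\qquad
R(t)=\sum_{i\in\mathcal I}1_{\{T_i\le t\}},\qquad
D(t)=c+\sum_{j\in\mathcal I_{\rm nc}}w_j1_{\{T_j\le t\}}.
$$

Values at $t=\infty$ are limits. The false discovery proportion (FDP) is the fraction of rejections that are true nulls, and the FDR is its expectation. Throughout, $0<q<1$.

**Definition 1.** The controls satisfy *average dominance* if $\mathbb E V(t)\le\mathbb E D(t)$ for all $t$.

With the default weights, this is (1). To cover exchangeable controls as well as independent ones, we need a second definition.

**Definition 2.** Suppose a block of nulls and controls takes fixed values $a_1,\dots,a_N$ in a random order. Let $S\subseteq\{1,\dots,N\}$ index the values taken by the controls. The block has the *exchange property* if the following holds for every $k$ with $0<\mathbb P(k\in S)<1$. The laws of $S$ given $k\in S$ and given $k\notin S$ can be coupled so that the two sets differ by exchanging $k$ with one other index.

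A uniformly random order has this property. So does any block containing just one null or just one control, whatever the law of the order. More generally, it holds whenever $S$ is strongly Rayleigh: it is the stochastic covering property of such measures [17], applied to one coordinate of a set of fixed size. An example is independent selection with unequal probabilities, conditioned on the total.

**Assumption A.** The non-null statistics are constants. The nulls and controls can be partitioned into mutually independent blocks, each of which is either

1. a single statistic with an arbitrary distribution, or
2. a block with the exchange property whose controls have equal weights.

The procedure does not use the partition.

**Remark 1.** All our FDR bounds can be applied conditionally. It suffices that the assumptions, including average dominance, hold given some $\sigma$-field that determines the weights. This $\sigma$-field may contain the non-null statistics, covariates, latent factors, or the unordered values within strata. In particular, the non-null statistics may depend arbitrarily on each other.

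## 3 The empirical null perspective

The RANC p-value of hypothesis $i$ is $p_i=\{1+V_{\rm nc}(T_i)\}/(m+1)$. Under average dominance, an individual $p_i$ can be far from valid. Validity nevertheless survives in aggregate.

**Proposition 3.1.** Under Assumption A and condition (1),

$$
\sum_{i\in\mathcal I_0}\mathbb P(p_i\le s)\le\Big(1+\frac1m\Big)ns,\qquad 0\le s\le1.
$$

Thus Bonferroni's correction at level $\alpha m/(m+1)$ controls the family-wise error rate at $\alpha$. The BH procedure [7] is less well behaved.

**Proposition 3.2.** Suppose the statistics are independent and the nulls and controls have continuous distributions.

(a) Under (1), BH at level $q$ applied to the RANC p-values has FDR at most $6(1+1/m)q$.

(b) For every $q$ and every $b\ge1$, there is such a model, satisfying average dominance with unit weights and $c=0$, in which the last-crossing rule

$$
\text{reject } i\quad\text{if}\quad V_{\rm nc}(t)+b\le qR(t)\ \text{ for some }t\ge T_i
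$$

has FDR greater than $q$. One can take $n=m+1$, so that $b=1$ gives BH with RANC p-values.

We have not optimized the constant in (a). Part (b) shows that adding a fixed number of pseudo-controls cannot restore exact control.

## 4 The empirical process perspective

### 4.1 The main theorem

Call a set $\mathcal S$ of pairs $(r,d)$ a *monotone stopping set* if $(0,c)\notin\mathcal S$ and

$$
(r,d)\in\mathcal S,\quad r'\le r,\quad d'\ge d\quad\Longrightarrow\quad(r',d')\in\mathcal S.
$$

Its stopping time is

$$
\sigma=\inf\{t:(R(t),D(t))\in\mathcal S\},\qquad\inf\emptyset=\infty.
$$

A finite infimum is attained, because $R$ and $D$ are right-continuous step functions.

Fix $r_0\ge(c+\bar w)/q$. The *first-crossing rule* uses

$$
\sigma=\inf\Big\{t:\frac{D(t)+\bar w}{R(t)\vee r_0}>q\Big\}. \tag{2}
$$

It rejects $\{i\in\mathcal I:T_i\le\sigma\}$ if $R(\sigma)\ge r_0$, and nothing otherwise.

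**Theorem 4.1.** Suppose Assumption A and average dominance hold.

(a) For every monotone stopping set and every nonincreasing function $g\ge0$,

$$
\mathbb E\big[V(\sigma)\,g(R(\sigma))\big]\le\mathbb E\big[D(\sigma)\,g(R(\sigma))\big].
$$

(b) The first-crossing rule has FDR at most $q$.

Part (a) transfers conservativeness from fixed thresholds to data-dependent ones, even with a random denominator.

The idea of the proof is as follows. Move one null statistic to a point $x$. This cannot help the procedure reach $x$, because no test statistic has been added before $x$. If the procedure does reach $x$, the move cannot shorten the final list, because no count has been reduced from $x$ onward. So the quantity

$$
h(x)=1_{\{x\le\sigma\}}\,g(R(\sigma))
$$

can only decrease when a null is placed at $x$. In the same way, it can only increase when a control is placed there. These two comparisons let us replace the random locations of the nulls and controls by their mean measures, to which average dominance applies.

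**Remark 2.** If only $\mathbb E V(t)\le\Gamma\,\mathbb E D(t)$ holds for all $t$, the same proof gives $\mathrm{FDR}\le\Gamma q$. A sensitivity analysis therefore needs to bound only the aggregate bias of the controls.

The first-moment condition cannot be weakened.

**Proposition 4.1.** Consider independent nulls and controls with fixed weights and $c=0$. Suppose $\mathbb E V(t_0)>\mathbb E D(t_0)$ for some $t_0$, and let $q<1-\mathbb E D(t_0)/\mathbb E V(t_0)$. For any fixed $r_0$, taking sufficiently many independent copies of these statistics and adding suitable non-nulls makes the FDR of the first-crossing rule exceed $q$.

### 4.2 Sufficient conditions

**Strata and individual controls.** Suppose stratum $b$ contains $n_b\ge1$ hypotheses and $m_b\ge1$ controls. Assume its true nulls and controls are exchangeable given all other statistics, and give its controls weight $n_b/m_b$.

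Condition on the non-nulls and on the unordered values of the nulls and controls in each stratum. The orders within strata are then independent and uniform, so Assumption A holds. Within a stratum, nulls and controls have the same conditional distribution, so average dominance holds.

We obtain exact FDR control with a single offset $\max_bn_b/m_b$, however many strata there are. The case $n_b=1$ is the individual-control model of [13]. It includes pooled permutation estimates [21] when genes are independent and are permuted independently.

**Balancing weights.** Suppose the statistics are independent given their covariates. Let the null distribution function at covariate $x$ be $\sum_k\phi_k(x)G_k$, where the $\phi_k\ge0$ are known and the distribution functions $G_k$ are unknown. Average dominance holds for any weights computed from the covariates such that

$$
\sum_{j\in\mathcal I_{\rm nc}}w_j\phi_k(x_j)\ge\sum_{i\in\mathcal I}\phi_k(x_i)\qquad\text{for all }k.
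$$

No model for the selection of controls is needed.

**Drift.** Suppose independent measurements are made in $m$ consecutive runs, each with $w=n/m$ hypotheses and one control of weight $w$. Let $G_u$ be the null distribution function at position $u$, and assume

$$
\sum_u|G_{u+1}(t)-G_u(t)|\le B\qquad\text{for all }t.
$$

Comparing each hypothesis with the control in its run shows that average dominance holds with $c=wB$. For a stochastically monotone drift of any size, in either direction, $B=1$. One additional pseudo-control is then enough.

## 5 Power

We now measure the cost of this robustness in the two-group model. After a monotone transformation, the controls are i.i.d. $U[0,1]$. Independently, the test statistics are i.i.d. with distribution function

$$
F(t)=\pi t+(1-\pi)F_1(t),\qquad 0<\pi<1.
$$

Assume that $F_1$ is continuous and concave on $[0,1]$, with $F_1(0)=0$. Let $f$ be the right derivative of $F$, and assume $f(0+)>1/q$. Then $qF(t)=t$ has a unique root $t^*\in(0,1)$.

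Let $R_{\rm FC}$ be the number of rejections of the first-crossing rule with default weights. Let $R_{\rm BH}$ be that of BH with RANC p-values.

**Theorem 5.1.** Suppose $n\to\infty$, $n/m\to\rho\in(0,\infty)$, $r_0/\log n\to\infty$ and $r_0/n\to0$.

(a) We have $R_{\rm FC}/n\to F(t^*)$ in probability, and

$$
\mathbb E\,|R_{\rm BH}-R_{\rm FC}|=O(1).
$$

(b) Suppose also that $f(t^*)\ge1$. Consider any procedure that controls the FDR at $q$ in every independent model satisfying (1). For no $\eta>0$ can it make at least $(1+\eta)nF(t^*)$ rejections with probability tending to one.

The expected loss thus stays bounded while the number of discoveries grows linearly. Under the condition in (b), no equally robust procedure reliably produces a list that is longer to first order.

## 6 Local dependence

Assumption A excludes general dependence, such as that within protein complexes. Average dominance still suffices when the dependence is local, if we allow a randomized procedure.

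**Assumption B.** For each null or control $u$, there is a set $N_u\subseteq\mathcal I\cup\mathcal I_{\rm nc}$ with $u\in N_u$ and $|N_u|\le d$, such that $T_u$ is independent of $(T_v)_{v\notin N_u}$.

Only $d$ needs to be known. The sets $N_u$ may mix controls, nulls and non-nulls.

Put $\Delta=d(q\vee\bar w)$ and

$$
A_b=\{x:\ D(t)+b\le qR(t)\text{ for some }t\ge x\}.
$$

This is the rejection region of the last-crossing rule with offset $b$. For a set $A$, let $R(A)$ and $V(A)$ be the corresponding counts, and let $D(A)=c+\sum_jw_j1_{\{T_j\in A\}}$.

**Theorem 6.1.** Suppose Assumption B and average dominance hold. With probability $R(A_{7\Delta})/R(A_{3\Delta})$, reject all hypotheses with statistics in $A_{7\Delta}$. Otherwise reject nothing. This procedure has FDR at most $q$. Given the data, its expected number of rejections is at least

$$
R(A_{\bar w})-2\{R(A_{\bar w})-R(A_{7\Delta})\}.
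$$

The cost is therefore at most twice that of increasing the usual offset from $\bar w$ to $7\Delta$.

## 7 Discussion

For independent statistics, a first-moment condition on the negative controls is enough for exact FDR control. In practice, this means choosing or weighting the controls so that their overall composition matches that of the hypotheses. The rule requires only one sort of the data. Its parameter $r_0$ must be fixed in advance: a larger value protects against an early chance crossing, but rules out shorter lists.

Several questions remain. We do not know the sharp constant in Proposition 3.2(a). Dependence that is neither local nor of the type in Assumption A is covered only when conditioning removes it and preserves average dominance. Finally, we have not treated the local FDR, for which a comparison of distribution functions is presumably too weak. See [11] for the exchangeable case.

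## A Technical proofs

We begin with Section 4, because Proposition 3.1 follows from the main theorem.

### A.1 Results in Section 4

For a configuration $T$ of all the statistics, write

$$
h(x;T)=1_{\{x\le\sigma\}}\,g(R(\sigma)).
$$

Say that $T$ is *at least as favorable as* $T'$ at $t$ if $R(t)\ge R'(t)$ and $D(t)\le D'(t)$. In that case, if the state $(R(t),D(t))$ belongs to $\mathcal S$, so does $(R'(t),D'(t))$.

**Lemma A.1.** Suppose $T$ is at least as favorable as $T'$ at every $t<x$, and $T'$ is at least as favorable as $T$ at every $t\ge x$. Then $h(x;T')\le h(x;T)$.

*Proof.* We may assume $x\le\sigma'$. Then $T'$ does not stop before $x$, so neither does $T$. Hence $x\le\sigma$.

If $\sigma'<\infty$, the state of $T'$ at $\sigma'$ belongs to $\mathcal S$. Since $\sigma'\ge x$, so does the state of $T$. Thus $\sigma\le\sigma'$, which also holds trivially when $\sigma'=\infty$. It follows that

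$$
R(\sigma)\le R'(\sigma)\le R'(\sigma').
$$

Since $g$ is nonincreasing, the claim follows. ∎

In particular, the lemma applies whenever, for some $y$ and some $\alpha,\beta\ge0$,

$$
R'(t)-R(t)=\alpha\{1_{\{x\le t\}}-1_{\{y\le t\}}\},\qquad
D'(t)-D(t)=-\beta\{1_{\{x\le t\}}-1_{\{y\le t\}}\}. \tag{3}
$$

Indeed, the difference of indicators is nonpositive for $t<x$ and nonnegative for $t\ge x$, wherever $y$ lies.

*Proof of Theorem 4.1.* Define the mean measures

$$
\nu_0=\sum_{i\in\mathcal I_0}\mathrm{Law}(T_i),\qquad
\nu_1=\sum_{j\in\mathcal I_{\rm nc}}w_j\,\mathrm{Law}(T_j),
$$

and put $H(x)=\mathbb E\,h(x;T)$. We first show, block by block, that

$$
\mathbb E\sum_{i\in\mathcal I_0}h(T_i;T)\le\int H\,d\nu_0,\qquad
\mathbb E\sum_{j\in\mathcal I_{\rm nc}}w_jh(T_j;T)\ge\int H\,d\nu_1. \tag{4}
$$

**Step 1: a single statistic.** Let $T^{u\to x}$ be $T$ with coordinate $u$ replaced by $x$. By independence,

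$$
\mathbb E\,h(T_u;T)=\int\mathbb E\,h(x;T^{u\to x})\,dF_u(x).
$$

If $u$ is a null, the ordered pair $(T,T^{u\to x})$ satisfies (3) with $y=T_u$, $\alpha=1$ and $\beta=0$. Hence $h(x;T^{u\to x})\le h(x;T)$.

If $u$ is a control, the ordered pair $(T^{u\to x},T)$ satisfies (3) with $y=T_u$, $\alpha=0$ and $\beta=w_u$. Hence $h(x;T^{u\to x})\ge h(x;T)$.

Integrating gives this block's contribution to (4).

**Step 2: a block with the exchange property.** Let $w$ be the weight of its controls, and fix $k$ with $0<\mathbb P(k\in S)<1$. Couple a configuration $T$ conditioned on $k\in S$ with a configuration $T'$ conditioned on $k\notin S$, as in Definition 2. By independence, the other blocks can be taken identical.

If $k$ is exchanged with $l$, then (3) holds with $x=a_k$, $y=a_l$, $\alpha=1$ and $\beta=w$. The lemma orders the two conditional expectations of $h(a_k;\cdot)$. Since $H(a_k)$ is a weighted average of them,

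$$
\mathbb E[h(a_k;T)\mid k\notin S]\le H(a_k)\le\mathbb E[h(a_k;T)\mid k\in S].
$$

Consequently,

$$
\mathbb E[1_{\{k\notin S\}}h(a_k;T)]\le\mathbb P(k\notin S)H(a_k),\qquad
\mathbb E[1_{\{k\in S\}}h(a_k;T)]\ge\mathbb P(k\in S)H(a_k).
$$

These are equalities when $\mathbb P(k\in S)\in\{0,1\}$. Multiply the second by $w$ and sum both over $k$. This completes the proof of (4).

**Step 3: part (a).** Average dominance says that $\nu_0((-\infty,t])\le c+\nu_1((-\infty,t])$ for all $t$, and by a limit also for $t=\infty$. This inequality is deterministic, so it can be evaluated at $\sigma$. By (4) and Fubini's theorem,

$$
\begin{aligned}
\mathbb E[V(\sigma)g(R(\sigma))]
&\le\mathbb E\big[\nu_0((-\infty,\sigma])\,g(R(\sigma))\big]\\
&\le\mathbb E\big[\{c+\nu_1((-\infty,\sigma])\}\,g(R(\sigma))\big]\\
&\le\mathbb E[D(\sigma)g(R(\sigma))].
\end{aligned}
$$

**Step 4: part (b).** The set $\{(r,d):d+\bar w>q(r\vee r_0)\}$ is a monotone stopping set, because $qr_0\ge c+\bar w$. If $\sigma<\infty$, the state just before $\sigma$ is outside this set. Since the controls have no ties,

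$$
D(\sigma)\le D(\sigma-)+\bar w\le q\{R(\sigma-)\vee r_0\}\le q\{R(\sigma)\vee r_0\}.
$$

If $\sigma=\infty$, the final state is outside the set, so $D(\sigma)\le q\{R(\sigma)\vee r_0\}$ again. Applying (a) with $g(r)=1/(r\vee r_0)$ gives

$$
\mathrm{FDR}\le\mathbb E\frac{V(\sigma)}{R(\sigma)\vee r_0}\le\mathbb E\frac{D(\sigma)}{R(\sigma)\vee r_0}\le q.\qquad∎
$$

### A.2 Results in Section 3

Let $C_1<\dots<C_m$ be the ordered controls. For $1\le k\le m$, we have $p_i\le k/(m+1)$ if and only if $T_i<C_k$.

*Proof of Proposition 3.1.* Apply Theorem 4.1(a) with the default weights, $g=1$ and $\mathcal S=\{(r,d):d\ge kn/m\}$. Then $\sigma=C_k$, so $\mathbb E V(C_k)\le kn/m$. Take $k=\lfloor s(m+1)\rfloor$. The cases $k=0$ and $s=1$ are immediate. ∎

*Proof of Proposition 3.2(a).* We use the following result of [4]. If $\tilde p_1,\dots,\tilde p_n$ are independent and $\sum_{i\in\mathcal I_0}\mathbb P(\tilde p_i\le s)\le ns$ for all $s\in[0,1]$, then BH at level $\alpha$ has FDR at most $1.93\alpha$.

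Put

$$
M=\sum_{j\in\mathcal I_{\rm nc}}F_j,\qquad
\Lambda=1\vee\max_{k\le m}\frac{M(C_k)}k,\qquad
\Lambda'=\Big(1+\frac1m\Big)\Lambda.
$$

Given the controls $C$, condition (1) yields

$$
\sum_{i\in\mathcal I_0}\mathbb P\Big(p_i\le\frac k{m+1}\ \Big|\ C\Big)\le\frac nmM(C_k)\le n\Lambda'\frac k{m+1}.
$$

So $\tilde p_i=\min(1,\Lambda'p_i)$ satisfies the hypotheses of the cited result conditionally. If $\Lambda'q<1$, BH at level $q$ on the $p_i$ equals BH at level $\Lambda'q$ on the $\tilde p_i$. Otherwise the conditional FDR is trivially at most $\Lambda'q$. Hence $\mathrm{FDR}\le1.93\,q\,\mathbb E\Lambda'$.

It remains to bound $\mathbb E\Lambda$. Fix $x>1$. If $kx\ge m$, the event $M(C_k)>kx$ is empty. Otherwise choose $t$ with $M(t)=kx$. By Markov's inequality and independence,

$$
\mathbb P\{M(C_k)>kx\}\le\mathbb P\{V_{\rm nc}(t)\le k-1\}\le x^{k-1}\,\mathbb E\,x^{-V_{\rm nc}(t)}\le x^{k-1}e^{-k(x-1)}.
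$$

Summing over $k$ gives $\mathbb P(\Lambda>x)\le e^{1-x}/(1-xe^{1-x})$. Since $xe^{1-x}$ decreases for $x>1$,

$$
\mathbb E\Lambda\le\frac52+\frac1{e^{3/2}-5/2}<3.01.
$$

Finally, $1.93\times3.01<6$. ∎

### A.3 Results in Section 5

*Proof of Theorem 5.1(a).* Write $w=n/m$. The function $qF(t)-t$ is concave, positive on $(0,t^*)$, and zero at both ends of that interval. We can therefore choose $t_-<t^*<t_+<1$, arbitrarily close to $t^*$, and $\delta>0$ such that

$$
qf(t_-)<1,\qquad qF(t)\ge(1+\delta)t\quad\text{for }0\le t\le t_-.
$$

Below, $a$ and $K$ denote positive constants that do not depend on $n$, and $n$ is large.

**Step 1: the rule does not stop early.** The rule can stop only at a control. If $\sigma=C_k\le t_-$, then

$$
w(k+1)>qr_0,\qquad R(C_k)<w(k+1)/q.
$$

Put $s_k=k/\{m(1+\delta/2)\}$. There are two cases.

- If $C_k<s_k$, then $V_{\rm nc}(s_k)\ge k$, although its mean is $k/(1+\delta/2)$.
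- Otherwise $s_k\le t_-$ and $R(s_k)<w(k+1)/q$, although its mean is at least $(wk/q)(1+\delta)/(1+\delta/2)$.

By Chernoff's bounds, the two events have total probability at most $Ke^{-ak}$. Summing over $k>qr_0/w-1$ gives $\mathbb P(\sigma\le t_-)=o(1/n)$.

**Step 2: localization.** By the Dvoretzky–Kiefer–Wolfowitz inequality, with probability $1-o(1/n)$ both empirical distribution functions are uniformly within $n^{-1/4}$ of their means. In that case the state at $t_+$ lies in the stopping set. Hence the event

$$
E=\Big\{t_-<\sigma\le t_+,\quad|R(\sigma)/n-F(\sigma)|\le n^{-1/4},\quad|V_{\rm nc}(\sigma)/m-\sigma|\le n^{-1/4}\Big\}
$$

has probability $1-o(1/n)$. On $E$ we have $R(\sigma)\ge r_0$, so $R_{\rm FC}=R(\sigma)$. This proves the convergence in probability.

Moreover, on $E$ we have $w(V_{\rm nc}+1)\le qR$ just before $\sigma$. So BH rejects all these hypotheses, and $R_{\rm BH}\ge R_{\rm FC}$.

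**Step 3: BH does not go much further.** The event $E$ is determined by the data up to $\sigma$. Given those data, the remaining statistics are independent, with their original laws conditioned to exceed $\sigma$. The conditional mean numbers of tests and controls in $(\sigma,t]$ are

$$
\mu(t)=\{n-R(\sigma)\}\frac{F(t)-F(\sigma)}{1-F(\sigma)},\qquad
\lambda(t)=\{m-V_{\rm nc}(\sigma)\}\frac{t-\sigma}{1-\sigma}.
$$

On $E$ both denominators are at least $\pi(1-t_+)$. Choose $\theta\in(0,1)$ with $\theta^2>qf(t_-)$. By concavity, on $E$,

$$
q\mu(t)\le\theta^2w\lambda(t)\qquad\text{for all }t\in[\sigma,1].
$$

Suppose $R_{\rm BH}-R_{\rm FC}=j\ge1$, and let $y$ be the $j$th test statistic after $\sigma$. The BH condition implies $wV_{\rm nc}(y)\le qR(y)$, whereas $w\{V_{\rm nc}(\sigma)+1\}>qR(\sigma)$. Thus $(\sigma,y]$ contains fewer than $1+qj/w$ controls.

Choose $y_j$ with $\mu(y_j)=\theta j$, which is possible because $j\le\mu(1)$. Again there are two cases.

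- If $y\le y_j$, then $(\sigma,y_j]$ contains at least $j$ tests, against a mean of $\theta j$.
- Otherwise it contains fewer than $1+qj/w$ controls, against a mean of at least $qj/(\theta w)$.

Chernoff's bounds give a conditional probability of at most $Ke^{-aj}$. Therefore

$$
\mathbb E|R_{\rm BH}-R_{\rm FC}|\le n\,\mathbb P(E^c)+\sum_{j\ge1}Kje^{-aj}=O(1).\qquad∎
$$

*Proof of Theorem 5.1(b).* We keep the distribution of the data and change which hypotheses are null. Fix $\varepsilon\in(0,1)$, and define the nondecreasing function $\ell(t)=\min\{1,1/f(t)\}$. Independently declare each hypothesis $i$ null with probability $(1-\varepsilon)\ell(T_i)$, and let $\pi_\varepsilon$ be the mean of this probability.

Given the labels, the statistics are independent, and each null has density at most $(1-\varepsilon)/\pi_\varepsilon$. So (1) holds whenever $|\mathcal I_0|\le n\pi_\varepsilon/(1-\varepsilon)$, which has probability tending to one. The rejection set $\mathcal R$ of the given procedure therefore satisfies

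$$
(1-\varepsilon)\,\mathbb E\Big[\frac1{|\mathcal R|\vee1}\sum_{i\in\mathcal R}\ell(T_i)\Big]\le q+o(1). \tag{5}
$$

Suppose $|\mathcal R|\ge(1+\eta)nF(t^*)$ with probability tending to one. Choose $t'\in(t^*,1)$ with $F(t')<(1+\eta)F(t^*)$. With probability tending to one, $|\mathcal R|\ge R(t')$. The average in (5) is then at least the average over the $R(t')$ smallest test statistics, which converges in probability to

$$
L(t')=\frac1{F(t')}\int_0^{t'}\ell\,dF.
$$

Since $f\ge1$ on $(0,t^*]$, we have $L(t^*)=t^*/F(t^*)=q$. Beyond $t^*$ we have $qf<1$, so $\ell>q$ there. Hence $L(t')>q$, which contradicts (5) for small $\varepsilon$. ∎

### A.4 Results in Section 6

*Proof of Theorem 6.1.* For $k=0,1,2$, define

$$
G_k(T)=D(A_{(3+k)\Delta})+(3-k)\Delta,\qquad
\varphi_k(x;T)=\frac{1_{\{x\in A_{(7-k)\Delta}\}}}{G_k(T)}.
$$

Suppose $T$ and $T'$ differ in at most $d$ coordinates. Their functions $qR-D$ differ by at most $\Delta$ everywhere, so

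$$
A_{b+\Delta}\subseteq A'_b\subseteq A_{b-\Delta}.
$$

Also, $|D'(A)-D(A)|\le\Delta$ for every set $A$. Hence $G_k(T')\ge G_{k+1}(T)$, and

$$
\varphi_k(x;T')\le\varphi_{k+1}(x;T),\qquad k=0,1. \tag{6}
$$

The same holds with $T$ and $T'$ interchanged.

For a null or control $u$, construct $T'$ as follows. Keep the coordinates outside $N_u$. Draw $T'_u\sim F_u$ independently of $T$. Then draw the remaining coordinates from their conditional law given those already specified. By Assumption B, $T'$ has the same law as $T$.

Thus (6) gives, for a null $u$,

$$
\mathbb E\varphi_0(T_u;T)=\mathbb E\varphi_0(T'_u;T')\le\int\mathbb E\varphi_1(x;T)\,dF_u(x),
$$

and, for a control $u$,

$$
\int\mathbb E\varphi_1(x;T)\,dF_u(x)\le\mathbb E\varphi_2(T'_u;T')=\mathbb E\varphi_2(T_u;T).
$$

The set $A_{6\Delta}$ is empty, a left half-line or the whole line. So average dominance gives $\nu_0(A_{6\Delta})\le c+\nu_1(A_{6\Delta})$. Summing over $u$, and using $c/G_1\le c/G_2$, we obtain

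$$
\mathbb E\frac{V(A_{7\Delta})}{G_0}\le\mathbb E\frac{\nu_0(A_{6\Delta})}{G_1}\le\mathbb E\frac{c+\nu_1(A_{6\Delta})}{G_1}\le\mathbb E\frac{D(A_{5\Delta})}{G_2}\le1.
$$

If $A_{3\Delta}$ is nonempty, it contains a point $t$ with $D(t)+3\Delta\le qR(t)$ that is at least as large as every statistic in $A_{3\Delta}$. Hence $G_0\le qR(A_{3\Delta})$, and

$$
\mathrm{FDR}=\mathbb E\frac{V(A_{7\Delta})}{R(A_{3\Delta})}\le q\,\mathbb E\frac{V(A_{7\Delta})}{G_0}\le q.
$$

Finally, the conditional expected number of rejections is

$$
\frac{R(A_{7\Delta})^2}{R(A_{3\Delta})}\ge2R(A_{7\Delta})-R(A_{3\Delta})\ge2R(A_{7\Delta})-R(A_{\bar w}).\qquad∎
$$

## B Counter-examples

### B.1 The last crossing with a constant offset

*Proof of Proposition 3.2(b).* For large $k$, take the following independent statistics:

- $k$ controls and $k$ nulls, uniform on $(0,1)$;
- $2k$ controls, uniform on $(1,2)\cup(4,5)$;
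- $k$ nulls, uniform on $(2,3)$.

Then $\mathbb E V(t)\le\mathbb E V_{\rm nc}(t)$ for all $t$. Place non-nulls at the points $1$ and $3$ so that

$$
R(1)=r_1=\Big\lceil\frac{k+b}q\Big\rceil,\qquad
R(3)=r_2=\Big\lceil\frac{2k-\sqrt k+b}q\Big\rceil.
$$

This is possible because $r_1\ge k$ and, for large $k$, $r_2\ge r_1+k$.

The threshold $t=1$ always qualifies. The FDP is therefore either $(k+j)/(r_1+j)$ for some $0\le j\le k$, or $2k/r_2$. For large $k$, all these values are at least $k/r_1=q-O(1/k)$.

Let $X\sim\mathrm{Binomial}(2k,1/2)$ count the controls in $(1,2)$. If $X\le k-\sqrt k$, then $t=3$ qualifies and

$$
\mathrm{FDP}=\frac{2k}{r_2}=q+\frac q{2\sqrt k}+O(1/k).
$$

By the central limit theorem, the probability of this event has a positive limit. Hence $\mathrm{FDR}>q$ for large $k$.

To arrange $n=m+1$, add either controls or non-nulls beyond $5$. Added controls lie above all test statistics. An added non-null lies above all controls, so it could be rejected only if $m+b\le qn$, which is false. In either case the rejection set is unchanged. ∎

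### B.2 Failure of average dominance

*Proof of Proposition 4.1.* After a monotone transformation, all statistics lie in $(0,1)$. Put $v=\mathbb E V(t_0)$ and choose $b$ with

$$
\mathbb E D(t_0)<b<(1-q)v.
$$

Take $L$ independent copies of the nulls and controls, and add $s=\lceil Lb/q\rceil$ non-nulls at $0$.

By the law of large numbers, with probability tending to one the enlarged data satisfy $D(t_0)+\bar w\le qs$, and $s\ge r_0$ for large $L$. On this event $\sigma>t_0$ and the list is reported. Therefore

$$
\mathrm{FDP}\ge\frac{V(t_0)}{s+V(t_0)}\ \longrightarrow\ \frac{qv}{b+qv}>q
$$

in probability, and the FDR exceeds $q$ for large $L$. ∎
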